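# A direct proof that the SL(3,ℝ)-Hitchin component is pseudo-Kähler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rungi and Tamburelli constructed a closed (1,1)-form on the SL(3,ℝ)-Hitchin component that is pseudo-Kähler of signature $(6g-6,10g-10)$ near the Fuchsian locus. We give a short proof of the strongest known version of their theorem, in which the form is Goldman's and the structure is pseudo-Kähler everywhere. The proof consists of differentiating one $3\times3$ matrix. It uses no symplectic reduction, no complex affine spheres and no moduli space of Higgs bundles.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, with fundamental group $\Gamma$, mapping class group $\mathrm{Mod}$ and Teichmüller space $\mathcal T$. Let $\pi:\mathcal Q\to\mathcal T$ be the holomorphic vector bundle of holomorphic cubic differentials. Its base has real dimension $6g-6$ and its fibres have real dimension $10g-10$.

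Labourie and Loftin identified $\mathcal Q$ with the SL(3,ℝ)-Hitchin component $\mathrm{Hit}$, which thereby acquires a complex structure $I$. The zero section corresponds to the Fuchsian locus.

The *metric* of a real $(1,1)$-form $\omega$ is the symmetric tensor $\mathbf g=\omega(\cdot,I\cdot)$. The convention of [RT] is $\mathbf g=\omega(I\cdot,\cdot)$; to pass to it, replace $\omega$ by $-\omega$. Signatures are written (positive, negative).

**Theorem A** (Rungi–Tamburelli [RT]). *There is a closed, $\mathrm{Mod}$-invariant real $(1,1)$-form $\omega$ on $\mathrm{Hit}$ whose metric $\mathbf g$ is indefinite. On a neighbourhood of the Fuchsian locus, $(\mathbf g,\omega,I)$ is pseudo-Kähler of signature $(6g-6,10g-10)$. The Fuchsian locus is totally geodesic, and on it the structure is a multiple of the Weil–Petersson structure.*

### Previous work

The proof in [RT] constructs a form $\omega_f$ by infinite-dimensional symplectic reduction, using the index theory of a mixed-order elliptic system. The theorem has since been strengthened.

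* El Emam and Sagman [ES1, ES2] proved that Goldman's form $\omega_G$ is pseudo-Kähler on all of $\mathrm{Hit}$, with the same signature. The argument in [ES1] is the shortest we know of. It rests on their theory of complex metrics and complex affine spheres, which extends the Labourie–Loftin map to a holomorphic map from an open subset of $\mathcal Q\times\overline{\mathcal Q}$ to the SL(3,ℂ)-character variety [ES1, Theorem 2.3].
* Collier, Toulisse and Wentworth [CTW, Theorem H] gave another proof, in greater generality. It rests on their gauge-theoretic construction of a joint moduli space of Higgs bundles over $\mathcal T$.
* Tamburelli [T] proved that $\omega_f=\omega_G$ once the normalizations are matched.

So the strongest form of Theorem A is a statement about $\omega_G$, and this is the form we prove.

**Theorem 1.** *Goldman's form $\omega_G$ has type $(1,1)$ for $I$. Its metric $\mathbf g$ has the following properties.*

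*(a) It is negative definite on every fibre of $\pi$.*

*(b) On the Fuchsian locus it is four times the Weil–Petersson metric $\int_\Sigma|\mu|^2\,\mathrm{vol}$.*

*(c) It has signature $(6g-6,10g-10)$ at every point of $\mathrm{Hit}$.*

*(d) The rotations $q\mapsto e^{i\theta}q$ are isometries, and the Fuchsian locus is totally geodesic.*

Since $\omega_G$ is closed and $\mathrm{Mod}$-invariant, Theorem A follows, with all of $\mathrm{Hit}$ as the neighbourhood. So does the other main conclusion of [RT], that $(\omega_G,I)$ is not Kähler.

### What is new

Theorem 1 is known from the works above. Our contribution is the proof.

El Emam and Sagman use explicit flat connections to show that the two factors of $\mathcal Q\times\overline{\mathcal Q}$ are Lagrangian [ES1, Proposition 1.2]. Step 2 below is the infinitesimal counterpart of that statement. Our observation is that their holomorphic extension, and the analysis needed to construct it, can be omitted. It is enough to apply $\partial/\partial\bar t$ to the frame of the ordinary real affine sphere, in a gauge whose automorphy factors are holomorphic in the parameter $t$.

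The type of $\omega_G$ can then be read from the positions of the zeros in one matrix. The same matrix gives a formula for $\mathbf g$ at every point, from which (a)–(d) follow. Apart from standard elliptic theory, we use only the classical facts needed to define $I$ and $\omega_G$. We use no result of [RT], [ES1], [ES2], [CTW] or [T]. We neither need nor reprove the description of the form as a symplectic reduction.

Section 4 is independent of this proof. It shows that if one does not ask for the canonical form, Theorem A as literally stated has a still shorter proof.

## 2. The definitions of $I$ and $\omega_G$

### 2.1. The Labourie–Loftin map [W, Lo, La1, La2]

Let $S$ be a marked Riemann surface with a holomorphic cubic differential. Write the differential as $q\,dz^3$ in a global holomorphic coordinate $z$ on the universal cover $\widetilde S$. There is a unique conformal metric $h=2e^u|dz|^2$ on $S$ satisfying Wang's equation

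$$u_{z\bar z}=e^u-|q|^2e^{-2u}.\tag{1}$$

Its area form is $\mathrm{vol}=ie^u\,dz\wedge d\bar z$, and it is hyperbolic when $q=0$. The system

$$f_{zz}=u_zf_z+qe^{-u}f_{\bar z},\qquad f_{z\bar z}=e^uf\tag{2}$$

has a solution $f:\widetilde S\to\mathbb R^3$ with $f,f_z,f_{\bar z}$ everywhere linearly independent. This solution is the affine sphere. It is unique up to $\mathrm{GL}(3,\mathbb R)$, and it satisfies $f\circ\gamma=\rho(\gamma)f$ for a representation $\rho:\Gamma\to\mathrm{SL}(3,\mathbb R)$.

The map $(S,q)\mapsto[\rho]$ is a $\mathrm{Mod}$-equivariant diffeomorphism $\mathcal Q\to\mathrm{Hit}$, and it defines $I$. Other normalizations multiply $q$ by a constant, which does not change $I$.

The metric $h$ depends smoothly on $(S,q)$ by the implicit function theorem. Indeed, after division by $e^u$, the linearization of (1) is $\tfrac12\Delta_h-(1+2|q|^2e^{-3u})$, which is invertible on a closed surface.

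### 2.2. Holomorphic coordinates on $\mathcal Q$ [AB, B1, B2]

Fix $S_0=\mathbb H/\Gamma\in\mathcal T$, and let $x$ be the complex coordinate on the upper half-plane $\mathbb H$. A Beltrami differential $\mu$ on $S_0$ is *harmonic* if $\bar\mu/(\operatorname{Im}x)^2$ is holomorphic.

For small harmonic $\mu$, extend $\mu$ by zero outside $\mathbb H$. Let $z$ be the quasiconformal homeomorphism of the sphere that fixes $0,1,\infty$ and solves

$$\partial_{\bar x}z=\mu\,\partial_xz.\tag{3}$$

It depends holomorphically on $\mu$, equals $x$ when $\mu=0$, and conjugates $\Gamma$ to a group of Möbius maps that depend holomorphically on $\mu$. Sending $\mu$ to the quotient of $z(\mathbb H)$ by this group gives a holomorphic chart of $\mathcal T$ centred at $S_0$.

Over this chart, $\mathcal Q$ has a holomorphic frame $q_j\,dz^3$ in which each $q_j$ is a holomorphic function of $(\mu,z)$. Writing $q=\sum s_jq_j$ gives holomorphic coordinates $t=(\mu,s)$ on $\mathcal Q$.

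We regard $z$, $q$ and $u$ as smooth functions of $(x,t)$, with $x\in\mathbb H$. For $\gamma\in\Gamma$, let $\gamma_t$ be the Möbius map with $z(\gamma x,t)=\gamma_t(z(x,t))$, and put $k_\gamma(x,t)=\gamma_t'(z(x,t))$. Then

$$z,\ q\ \text{and}\ k_\gamma\ \text{are holomorphic in } t \text{ for fixed } x.\tag{4}$$

Below, $d$ and the subscripts $z,\bar z$ denote derivatives along the surface, at fixed $t$. Tangent vectors to $\mathcal Q$ act as derivatives in $t$ at fixed $x$, so they commute with $d$.

### 2.3. Goldman's form [G]

The tangent space to $\mathrm{Hit}$ at $[\rho]$ is $H^1(\Gamma,\mathfrak{sl}(3,\mathbb R)_{\mathrm{Ad}\rho})$. For a smooth family $\rho_t$, a tangent vector $v$ gives the cocycle $\gamma\mapsto(v\rho(\gamma))\rho(\gamma)^{-1}$. We allow $v$ to be complex, and extend $\omega_G$ complex bilinearly.

Call a smooth map $\sigma:\widetilde\Sigma\to\mathfrak{sl}(3,\mathbb C)$ a *primitive for $v$* if

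$$\sigma\circ\gamma=\rho(\gamma)\,\sigma\,\rho(\gamma)^{-1}+(v\rho(\gamma))\rho(\gamma)^{-1}\qquad\text{for all }\gamma\in\Gamma.$$

Then $d\sigma$ is a de Rham representative of the cocycle. If $\sigma_1,\sigma_2$ are primitives for $v_1,v_2$, Goldman's form is

$$\omega_G(v_1,v_2)=\int_\Sigma\operatorname{tr}(d\sigma_1\wedge d\sigma_2).\tag{5}$$

It is real, closed and $\mathrm{Mod}$-invariant. It is nondegenerate by Poincaré duality.

## 3. Proof of Theorem 1

### Step 1. The frame

Let $F$ be the matrix with columns $f,\ f_z,\ e^{-u}f_{\bar z}$. Equation (2) and its complex conjugate say that $dF=FA$, where

$$A=\begin{pmatrix}0&e^u\,d\bar z&dz\\ dz&u_z\,dz&\bar qe^{-2u}\,d\bar z\\ e^u\,d\bar z&q\,dz&-u_z\,dz\end{pmatrix}.\tag{6}$$

From $f\circ\gamma=\rho(\gamma)f$ and $e^{u\circ\gamma}|k_\gamma|^2=e^u$ we get

$$F\circ\gamma=\rho(\gamma)\,F\,\operatorname{diag}(1,k_\gamma^{-1},k_\gamma).\tag{7}$$

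Use the $\mathrm{GL}(3,\mathbb R)$ freedom to make $f$ and $e^{-u/2}f_z$ independent of $t$ at one point $x_0$. Then $F$ solves a linear differential equation with smooth data, so $F$ and $\rho$ depend smoothly on $t$. The determinant of $F$ is independent of $x$ because $\operatorname{tr}A=0$. It is independent of $t$ by the normalization at $x_0$.

Let $v$ be any complex tangent vector to $\mathcal Q$ with $vk_\gamma=0$ for all $\gamma$. Put $\sigma_v=(vF)F^{-1}$. This matrix is traceless because $\det F$ is constant. Applying $v$ to (7) and to $dF=FA$ shows that

$$\sigma_v\ \text{is a primitive for }v,\qquad d\sigma_v=F\,(vA)\,F^{-1}.\tag{8}$$

### Step 2. Goldman's form has type (1,1)

Let $\delta$ be a tangent vector of type $(0,1)$, that is, a linear combination of the $\partial/\partial\bar t_j$. By (4), $\delta$ kills $dz$, $q$ and $k_\gamma$. Hence (8) applies to $\delta$, and

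$$\delta A=\begin{pmatrix}0&b&0\\0&a&c\\ b&0&-a\end{pmatrix},\qquad a=\delta(u_z)\,dz,\quad b=\delta(e^u\,d\bar z),\quad c=\delta(\bar qe^{-2u}\,d\bar z).\tag{9}$$

The off-diagonal entries occupy the positions $(1,2),(2,3),(3,1)$, and the transposed positions hold zeros. So for two such vectors $\delta_1,\delta_2$,

$$\operatorname{tr}(\delta_1A\wedge\delta_2A)=2\,a_1\wedge a_2=0,$$

because $a_1$ and $a_2$ are both multiples of $dz$. By (5) and (8), the $(0,2)$-part of $\omega_G$ vanishes. Since $\omega_G$ is real, it has type $(1,1)$.

### Step 3. A formula for the metric

Write a real tangent vector as $\xi=\delta+\bar\delta$, with $\delta$ of type $(0,1)$. Then $I\xi=-i\delta+i\bar\delta$, so $\mathbf g(\xi,\xi)=2i\,\omega_G(\delta,\bar\delta)$.

Since $\rho$ is real, $\overline{\sigma_\delta}$ is a primitive for $\bar\delta$. Since $f$ is real,

$$\bar F=FC,\qquad C=C^{-1}=\begin{pmatrix}1&0&0\\0&0&e^{-u}\\0&e^u&0\end{pmatrix}.$$

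Conjugating (8) therefore gives

$$F^{-1}\,d\overline{\sigma_\delta}\,F=C\,\overline{\delta A}\,C=\begin{pmatrix}0&0&e^{-u}\bar b\\ e^{-u}\bar b&-\bar a&0\\0&e^{2u}\bar c&\bar a\end{pmatrix}.$$

Pairing this matrix with (9) in (5), we obtain

$$\boxed{\ \mathbf g(\xi,\xi)=2i\int_\Sigma\Big(-2\,a\wedge\bar a+2e^{-u}\,b\wedge\bar b+e^{2u}\,c\wedge\bar c\Big).\ }\tag{10}$$

For a 1-form $\eta$, the 2-form $i\eta\wedge\bar\eta$ is nonnegative if $\eta$ is a multiple of $dz$, and nonpositive if $\eta$ is a multiple of $d\bar z$.

### Step 4. The four properties

**(a)** Suppose $\xi$ is tangent to a fibre. The coordinate $z$ does not depend on $s$, so

$$b=e^u(\delta u)\,d\bar z,\qquad c=e^{-2u}(\delta\bar q-2\bar q\,\delta u)\,d\bar z.$$

Since $a$ is a multiple of $dz$, all three terms of (10) are nonpositive. If their sum is zero, then $b=c=0$. This gives $\delta u=0$ and then $\delta\bar q=0$. Hence $\xi q=\overline{\delta\bar q}=0$, so $\xi=0$.

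**(b)** Suppose $\xi$ is tangent to the zero section. Centre the chart at its base point, so that $z=x$ there and $\xi$ is a harmonic Beltrami differential $\mu$. Since $q$ vanishes along the zero section, $c=0$.

Differentiating (3) gives $(\xi z)_{\bar z}=\mu$. By (4) we have $\delta\bar z=\overline{\xi z}$, so the $dz$-coefficient of $\delta(d\bar z)$ is $\bar\mu$. Thus

$$b=e^u\bar\mu\,dz+e^uw\,d\bar z$$

for some function $w$. This function descends to $\Sigma$, because $\delta(\mathrm{vol})=i\,dz\wedge b=w\,\mathrm{vol}$.

We claim that $w=0$ and $a=0$. The vanishing of $w$ is a lemma of Ahlfors [A], and we include a proof. Along the zero section we have

$$d(e^u\,d\bar z)=u_z\,dz\wedge e^u\,d\bar z,\qquad d(u_z\,dz)=e^u\,d\bar z\wedge dz,$$

where the second identity is (1). Applying $\delta$ gives

$$db=a\wedge e^u\,d\bar z+u_z\,dz\wedge b,\qquad da=b\wedge dz.$$

Since $\mu$ is harmonic, $e^u\bar\mu$ is holomorphic, so $db=e^u(w_z+u_zw)\,dz\wedge d\bar z$. The first equation therefore says that $a=w_z\,dz$. The second then says that $w_{z\bar z}=e^uw$. The maximum principle on $\Sigma$, applied to the real and imaginary parts of $w$, gives $w=0$. Hence $a=0$ too.

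Only $b=e^u\bar\mu\,dz$ remains in (10), and

$$\mathbf g(\xi,\xi)=4\int_\Sigma|\mu|^2\,\mathrm{vol}.$$

**(c)** At a Fuchsian point, $\mathbf g$ is positive definite on a subspace of dimension $6g-6$ by (b). It is negative definite on a complementary subspace of dimension $10g-10$ by (a). So its signature there is $(6g-6,10g-10)$. Since $\omega_G$ is nondegenerate everywhere, so is $\mathbf g$. Since $\mathcal Q$ is connected, the signature is constant.

**(d)** The rotation $R_\theta(\mu,s)=(\mu,e^{i\theta}s)$ is holomorphic and leaves $z$ unchanged. It also leaves $u$ unchanged, because (1) involves only $|q|$. So replacing $\delta$ by $(R_\theta)_*\delta$ leaves $a$ and $b$ unchanged and multiplies $c$ by $e^{-i\theta}$. By (10), $R_\theta$ is an isometry.

The Fuchsian locus is the fixed set of $R_\pi$. A geodesic tangent to it has the same initial velocity as its image under $R_\pi$. It is therefore fixed by $R_\pi$ and stays in the Fuchsian locus.

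This proves Theorem 1, and with it Theorem A. ∎

**Remark.** The matrix (9) also shows that the circle action is Hamiltonian, as in [RT, Theorem C] and [T]. The generator $V$ of $R_\theta$ kills $z$, $\bar z$, $u$ and $k_\gamma$, so (8) applies to it. The matrix $VA$ has the entry $iq\,dz$ in position $(3,2)$, and its only other nonzero entry is in position $(2,3)$. Hence

$$\omega_G(V,\delta)=\int_\Sigma iq\,dz\wedge c=\delta E,\qquad E=\int_\Sigma|q|^2e^{-3u}\,\mathrm{vol}.$$

Since $V$, $\omega_G$ and $E$ are real, $\iota_V\omega_G$ is the differential of $E$.

## 4. A second proof of the bare existence statement

Theorem A as stated does not specify the form. If any form is allowed, one can use a potential built from a Hermitian norm. Kim and Zhang [KZ] and Labourie [La2] used potentials of this kind, together with a curvature positivity theorem, to construct Kähler metrics. We reverse the sign and make the potential bounded, so that no information on the curvature is needed.

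Let $\omega_{WP}$ be the Weil–Petersson form, which is Kähler [A]. Give $\mathcal Q$ the $\mathrm{Mod}$-invariant $L^2$ Hermitian metric defined by the hyperbolic metrics. Let $\Theta$ be its Chern curvature and let $N(q)=\|q\|^2$. We measure $(1,1)$-forms on $\mathcal T$, and also $\Theta$, by their operator norms relative to $\omega_{WP}$.

First choose a smooth $\mathrm{Mod}$-invariant function $\varepsilon>0$ on $\mathcal T$ with

$$|i\partial\bar\partial\varepsilon|+\varepsilon|\Theta|<1.\tag{11}$$

To construct it, recall that $\mathrm{Mod}$ acts properly discontinuously. So there is a locally finite invariant partition of unity $(\chi_k)_{k\ge1}$ whose supports are compact modulo $\mathrm{Mod}$. Each function $|i\partial\bar\partial\chi_k|+\chi_k|\Theta|$ is bounded by some constant $M_k$, and $\varepsilon=\sum_k2^{-k}\chi_k/(1+M_k)$ satisfies (11).

Now put

$$\omega=\pi^*\omega_{WP}-i\partial\bar\partial\Big(\varepsilon\,\frac{N}{1+N}\Big).$$

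This is a closed real $(1,1)$-form on $\mathcal Q$. It is invariant under $\mathrm{Mod}$ and under rotations, and it restricts to $\omega_{WP}$ on the zero section.

Fix $q\in\mathcal Q$. Choose a local holomorphic frame whose Gram matrix is the identity to first order at $\pi(q)$, and let $s_j$ be the corresponding fibre coordinates. The first derivatives of $N$ along $\{s=\text{const}\}$ vanish at $q$. So on the tangent space to this submanifold at $q$,

$$\omega=\omega_{WP}-\frac{N}{1+N}\,i\partial\bar\partial\varepsilon+\frac{\varepsilon}{(1+N)^2}\,\langle i\Theta q,q\rangle,$$

which is positive definite by (11). On the vertical vectors Hermitian-orthogonal to $q$, we have $\partial N=0$, and so

$$\omega=-\frac{\varepsilon}{(1+N)^2}\sum_j i\,ds_j\wedge d\bar s_j,$$

which is negative definite. This second subspace is nonzero because $\mathcal Q$ has rank $5g-5\ge2$. Hence the metric of $\omega$ is indefinite at every point.

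When $q=0$, the second subspace is the whole fibre. The signature is therefore $(6g-6,10g-10)$ along the zero section, and hence on an invariant open neighbourhood of it. The zero section is the fixed set of the isometry $q\mapsto-q$, so it is totally geodesic. This proves Theorem A a second time. ∎
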